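\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ys}{\mathcal{Y}}
\newcommand{\Bog}{\mathcal{B}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Homogenization of Nonlocal Navier--Stokes--Korteweg Equations in Porous Media with General Pressure Laws and Inertia}
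\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study compressible liquid--vapour flow through a periodic medium whose grains have a size comparable to their distance. Rohde and von Wolff derived a nonlocal Cahn--Hilliard equation from the quasi--static nonlocal Navier--Stokes--Korteweg system for a class of uniformly convex generalized pressures. We show that strict monotonicity of the generalized pressure suffices, also for singular laws of Van--der--Waals type, and that it is necessary. We also include the inertial terms. For singular laws, and for laws with growth exponent larger than the dimension $N$, the limit holds whenever the Reynolds number of the pores tends to zero. We prove for $N=2$ that this condition cannot be relaxed. In a smaller range of Reynolds numbers we cover all growth exponents above $N/2$. The results with inertia are new for one--phase flow as well. The main tool is a renormalized momentum balance on the scale of the pores.
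\end{abstract}

\noindent\textit{Key words:} Compressible two--phase flow, Navier--Stokes--Korteweg equations, homogenization, Darcy's law, weak solutions\\[1ex]
\textit{AMS subject classifications:} 35B27, 76M50, 76S05, 76T10

\section{Introduction}

Slow viscous flow through an array of grains of size and distance $\eps$ is described by Darcy's law as $\eps\to0$. For incompressible fluids this was proved by Tartar \cite{tartar}, Allaire \cite{allaire} and Mikeli\'c \cite{mikelic}. To compare the results for compressible fluids, let the viscous terms carry the factor $\eps^2$ and the inertial terms a factor $\kappa$, so that $\kappa/\eps$ is the Reynolds number of a pore. Let the pressure grow like $\rho^\beta$. Masmoudi \cite{m} obtained the porous medium equation for $\kappa=0$, and for $\kappa=\eps^4$, where he needs $\beta\geq3$ in three dimensions. Heat conduction was added in \cite{FNT}. H\"ofer, Ne\v{c}asov\'a and Oschmann \cite{HNO} proved convergence rates towards regular limit solutions for $\beta\geq2$ and $\kappa=\eps^\lambda$ with $\lambda>\lambda_0(\beta)>1$. They point out that the natural range is $\lambda>1$, which they reach only as $\beta\to\infty$. For general finite energy data, the best result known to us is that of Gahn, Bhandari, Ne\v{c}asov\'a and Neuss-Radu \cite{GBNN}. It treats power laws in three dimensions with $\beta>9/5$ and $\lambda>1+3/\beta$.

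For a fluid with a liquid and a vapour state the pressure $p$ is not monotone. Rohde and von Wolff \cite{RvW} considered the nonlocal Navier--Stokes--Korteweg (NSK) model of \cite{rohde} with $\kappa=0$ and derived a nonlocal Cahn--Hilliard equation. They work with the generalized pressure $P(\rho)=p(\rho)+\frac\gamma2\rho^2$, where $\gamma$ is the capillarity constant, and they assume
\begin{equation}\label{old}
P\in C^2([0,\infty)),\quad P',P''\geq\alpha>0,\quad PP''\leq2(P')^2,\quad \lim_{r\to\infty}\frac{P'(r)}{r^{\beta-1}}\in(0,\infty),\quad\beta\geq2 .
\end{equation}
Singular pressures \cite{CO} and a relaxed NSK model \cite{OW} have since been homogenized in the different regime of tiny holes.

In this paper we replace \eqref{old} by strict monotonicity of $P$, together with a lower growth bound that is automatic in the two--phase setting of \cite{RvW}. We show that strict monotonicity cannot be weakened. Moreover, we treat the full NSK system. If $P$ is singular or $\beta$ exceeds the dimension $N$, we obtain the whole range $\kappa=o(\eps)$, and we show for $N=2$ that the result fails for $\kappa=c\eps$. For $N/2<\beta\leq N$ we obtain only a part of this range. In three dimensions this part contains all $\lambda>1+3/\beta$ for all $\beta>3/2$.

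The earlier proofs control the convective term by the global energy, which costs a power of $\eps$. We instead divide the momentum in each pore by a local mean of the density and truncate the quotient. The pores where the truncation is active fill a fraction $o(\eps)$ of space--time. This is so small that they do not affect the gradient of a bounded function of the density. The result is a momentum balance for truncated pressures. Around this new step we use known tools: test functions built from the density and the compactness argument for products \cite{lions,FNP}, a double integral measuring oscillations as in \cite{BJ}, unfolding \cite{CDG,GBNN}, and the use of the cell problem in \cite{tartar,m,RvW}.

Section \ref{sec_model} presents the model, and Section \ref{sec_domain} the geometry and the scalings. The convergence result (Theorem \ref{main}) and the optimality result (Theorem \ref{sharp}) are stated in Section \ref{sec_result}. They are proved in Sections \ref{sec_proof} and \ref{sec_sharp}. Some technical lemmas are collected in the appendix.

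\section{The Nonlocal Two--Phase Model with Inertia}\label{sec_model}

Let $X\subset\RR^N$, $N\in\{2,3\}$, be a bounded domain. The density $\rho$ and the velocity $w$ satisfy
\begin{equation}\label{model}
\begin{aligned}
\partial_t\rho+\dv(\rho w)&=0,\\
\kappa\big(\partial_t(\rho w)+\dv(\rho w\otimes w)\big)-\eps^2\dv\St(Dw)+\nabla p(\rho)&=\gamma\rho\nabla(\phi\ast_X\rho-\rho)
\end{aligned}
\end{equation}
in $(0,T)\times X$, with $w=0$ on $\partial X$. Here $\St(Dw)=\mu Dw+\xi(\dv w)I$, $\mu>0$, and $\xi,\gamma,\kappa\geq0$. The interaction kernel $\phi\in C_c^\infty(\RR^N)$ is even and nonnegative, with $\phi(0)>0$ and integral one. For a constant wall density $\rho_s>0$ we set
\[
(\phi\ast_X\rho)(t,x):=\rho_s+\int_X\phi(x-y)\big(\rho(t,y)-\rho_s\big)\,dy .
\]
For $\kappa=0$ this is the system of \cite{RvW}, where the velocity is $\eps^2w$.

The pressure $p$ is continuous on $[0,b)$ with $p(0)=0$, where $b\in(0,\infty]$ is the maximal density. The \emph{generalized pressure} is $P(r):=p(r)+\frac\gamma2r^2$.

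\begin{definition}\label{def_growth}
The function $P$ has \textbf{growth exponent} $\beta\in(1,\infty)$ if one of the following holds.
\begin{enumerate}
\item $b=\infty$, and there are $c,r_1>0$ with $P(2r)-P(r)\geq cr^\beta$ for all $r\geq r_1$.
\item $b<\infty$, and $P(r)\to\infty$ as $r\to b$. We then call $P$ \textbf{singular}, and every $\beta$ is allowed.
\end{enumerate}
\end{definition}

Throughout the paper $P$ has a growth exponent $\beta>N/2$, with $\beta\geq2$ if $\gamma>0$. No upper bound on $P$ is imposed. For a fixed $r_0\in(0,b)$ we define the energy density $H(r):=r\int_{r_0}^rP(z)z^{-2}\,dz$, $H(0):=0$. If $P$ is increasing, then $H$ is convex, and both $H(r)$ and $P(r)$ are bounded below by $cr^\beta-C$.

\begin{remark}
The two--phase laws of \cite{RvW} are increasing on the liquid branch $[\alpha_2,\infty)$. Since $\gamma>0$ there, $P$ automatically has growth exponent $2$. For the Van--der--Waals law
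\[
p(r)=\frac{a_1r}{b-r}-a_2r^2,\qquad a_1,a_2>0,
\]
the function $P$ is singular, and $\min_rP'(r)/r=\gamma-\gamma_c$ with $\gamma_c:=2a_2-\frac{27a_1}{4b^2}$. Thus $P$ is strictly increasing exactly if $\gamma\geq\gamma_c$. Convexity of $P$ would require $\gamma\geq2a_2-2a_1/b^2$, and the pole is excluded by \eqref{old} for every $\gamma$.
\end{remark}

\section{The Porous Domain and the Scalings}\label{sec_domain}

\subsection{Notations}
We write $L^q_T(E)=L^q(0,T;E)$ and $q'=q/(q-1)$. The Jacobian is $D$, and a dot denotes the time derivative. Positive constants $c,C$ may change from line to line, but they do not depend on $\eps$, on time, or on the cell.

\subsection{The Porous Domain}
Let $\Omega\subset\RR^N$ be a smooth bounded domain and $\Ys=(0,1)^N$. The grain $\Ys_s\subset\Ys$ is the closure of a nonempty smooth open set, and the fluid part $\Ys_f=\Ys\setminus\Ys_s$ is connected. The porosity is $\theta=|\Ys_f|$. With $K_\eps=\{k\in\ZZ^N\mid\eps(\Ys+k)\subset\Omega\}$ we put
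\[
\Omega_\eps:=\Omega\setminus\bigcup_{k\in K_\eps}\eps(\Ys_s+k),\qquad \Ys^\#:=\RR^N\setminus\bigcup_{k\in\ZZ^N}(\Ys_s+k).
\]
For a function $g$ on $\Omega_\eps$, let $\tilde g$ be its extension by zero. Let $\hat g$ be the extension to $\Omega$ that equals, in each grain, the mean of $g$ over the fluid part of the same cell. The Poincar\'e inequality in $\Omega_\eps$ \cite[Lemma 1.5]{m} and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{sobolev}
\norm{w}_{L^q}\leq C\eps^{1-N/2+N/q}\norm{Dw}_{L^2}\quad\text{for } w\in H^1_0(\Omega_\eps),\ 2\leq q<\infty\ \ (q\leq6\text{ if }N=3).
\end{equation}
Let $(v_i,\pi_i)$, $1\leq i\leq N$, be the periodic solutions of
\begin{equation}\label{cell}
-\Delta v_i+\nabla\pi_i=e_i,\quad\dv v_i=0\quad\text{in }\Ys^\#,\qquad v_i=0\quad\text{on }\partial\Ys^\#.
\end{equation}
They are smooth up to the boundary \cite{galdi}. We extend $v_i$ by zero and $\pi_i$ smoothly and periodically. Let $A(y)$ be the matrix with columns $v_i(y)$. The permeability $\bar A=\int_\Ys A\,dy$ has the entries $\int_\Ys Dv_i:Dv_j\,dy$ and is symmetric and positive definite.

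\subsection{The Size of the Inertial Terms}
\begin{definition}\label{def_kappa}
A family $\kappa=\kappa_\eps\geq0$ is an \textbf{admissible scaling} if one of the following holds.
\begin{enumerate}
\item[(a)] $\beta>N$ and $\kappa=o(\eps)$.
\item[(b)] $2<\beta\leq N$ and $\kappa=O(\eps^\lambda)$ for some $\lambda>2N/\beta-1$.
\item[(c)] $N/2<\beta\leq2$ and $\kappa=O(\eps^\lambda)$ for some $\lambda>\max\{1+N/\beta,\;3N/\beta-N\}$.
\end{enumerate}
\end{definition}
Singular pressures fall under (a). The choices $\kappa=0$ and $\kappa=\eps^4$ are always admissible. For $N=3$, condition (c) reads $\lambda>1+3/\beta$, and for $\beta=3$ condition (b) reads $\lambda>1$.

\section{The Main Results}\label{sec_result}

We consider \eqref{model} on $X=\Omega_\eps$ and write $f_\eps:=\gamma\nabla(\phi\ast_{\Omega_\eps}\rho_\eps)$. Let $0\leq\rho_{0,\eps}<b$ be the initial density and $E_{0,\eps}\geq\int_{\Omega_\eps}H(\rho_{0,\eps})\,dx$ the initial energy, including its kinetic part. We assume
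\begin{equation}\label{data}
E_{0,\eps}\leq C,\qquad\tilde\rho_{0,\eps}\weakto\theta\rho_0\ \text{ in }L^1(\Omega),\qquad\frac1{|\Omega|}\int_\Omega\rho_0\,dx<b .
\end{equation}
The last condition is void for $b=\infty$. It follows from the first two if $H(r)\to\infty$ as $r\to b$, as for the Van--der--Waals law.

\begin{definition}[Weak solution to \eqref{model}]\label{def_weak}
Functions $\rho_\eps\in L^\infty_T(L^\beta(\Omega_\eps))$ and $w_\eps\in L^2_T(H^1_0(\Omega_\eps))^N$ with $0\leq\rho_\eps<b$ and $P(\rho_\eps)\in L^1_T(L^1)$ form a \textbf{weak solution} if the following holds.
\begin{enumerate}
\item The zero extensions solve the continuity equation weakly in $[0,T)\times\RR^N$ with initial value $\tilde\rho_{0,\eps}$. For $g\in C_c^\infty([0,\infty))$ they satisfy, in $\mathcal D'((0,T)\times\RR^N)$,
\begin{equation}\label{renorm}
\partial_tg(\tilde\rho_\eps)+\dv(g(\tilde\rho_\eps)\tilde w_\eps)+\big(\tilde\rho_\eps g'(\tilde\rho_\eps)-g(\tilde\rho_\eps)\big)\dv\tilde w_\eps=0 .
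\end{equation}
\item In $\mathcal D'((0,T)\times\Omega_\eps)$,
\[
\kappa\big(\partial_t(\rho_\eps w_\eps)+\dv(\rho_\eps w_\eps\otimes w_\eps)\big)-\eps^2\dv\St(Dw_\eps)+\nabla P(\rho_\eps)=\rho_\eps f_\eps .
\]
\item For almost every $\tau\in(0,T)$,
\begin{equation}\label{energy}
\int_{\Omega_\eps}\Big(\frac\kappa2\rho_\eps|w_\eps|^2+H(\rho_\eps)\Big)(\tau)+\eps^2\int_0^\tau\!\!\int_{\Omega_\eps}\St(Dw_\eps):Dw_\eps\leq E_{0,\eps}+\int_0^\tau\!\!\int_{\Omega_\eps}\rho_\eps f_\eps\cdot w_\eps .
\end{equation}
\end{enumerate}
\end{definition}

By dominated convergence, \eqref{renorm} extends to all $g\in C^1([0,\infty))$ with $|g(r)|+r|g'(r)|\leq C(1+r)^{\beta/2}$.

\begin{remark}
The solutions in \cite{RvW} belong to this class, see Lemma 5.2 and the proof of Lemma 5.3 there. As in \cite{RvW}, we take the solutions as given. Existence theorems can be found in \cite{lions,FNP,haspot} for laws of power type, and in \cite{FZ,KN} for sufficiently strong poles. The latter do not cover the first order pole of the Van--der--Waals law.
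\end{remark}

The effective problem is the nonlocal Cahn--Hilliard problem found in \cite{RvW}. In terms of $P$ it reads
\begin{equation}\label{CH}
\theta\partial_t\rho+\dv\big(\rho\,\mathcal U[\rho]\big)=0,\qquad\mathcal U[\rho]:=\frac1\mu\bar A\big(\gamma\theta\rho\nabla(\phi\ast_\Omega\rho)-\nabla P(\rho)\big)
\end{equation}
in $(0,T)\times\Omega$, with $\rho(0)=\rho_0$ and $\rho\,\mathcal U[\rho]\cdot n=0$ on $\partial\Omega$.

\begin{definition}[Weak solution to \eqref{CH}]\label{def_CH}
A function $\rho\in L^\infty_T(L^1(\Omega))$ with $0\leq\rho<b$ and $P(\rho)\in L^2_T(H^1(\Omega))$ is a \textbf{weak solution} if for all $\psi\in C_c^\infty((-\infty,T)\times\RR^N)$
\[
\int_0^T\!\!\int_\Omega\theta\rho\,\partial_t\psi+\rho\,\mathcal U[\rho]\cdot\nabla\psi\,dx\,dt+\int_\Omega\theta\rho_0\psi(0)\,dx=0 .
\]
\end{definition}

Set $\beta_*:=\min\{\beta,2\}$. Our main result is the following.

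\begin{theorem}\label{main}
Let $P$ be strictly increasing and let $\kappa$ be an admissible scaling. For a sequence $\eps\to0$, let $(\rho_\eps,w_\eps)$ be weak solutions whose data satisfy \eqref{data}. Then, along a subsequence,
\begin{equation}\label{conv}
\tilde w_\eps\weakto u\ \text{ in }L^2_T(L^2(\Omega))^N,\qquad\hat\rho_\eps\to\rho\ \text{ in }L^{\beta_*}_T(L^{\beta_*}(\Omega)).
\end{equation}
The limit $\rho$ is a weak solution to \eqref{CH}, and $u=\mathcal U[\rho]$ almost everywhere on $\{\rho>0\}$.

If $P(r)-\alpha r^2$ is nondecreasing for some $\alpha>0$, then \eqref{CH} has only one weak solution, and the whole sequence $\hat\rho_\eps$ converges.
\end{theorem}

Under \eqref{old} the inverse of $P$ is Lipschitz, so that $\rho\in L^2_T(H^1)$. For $\kappa=0$ we thus recover \cite[Theorem 4.5]{RvW}, now with a unique limit density. The Van--der--Waals law is covered for $\gamma\geq\gamma_c$, with uniqueness for $\gamma>\gamma_c$.

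The two hypotheses of Theorem \ref{main} are optimal in the following sense.

\begin{theorem}\label{sharp}
Let $\gamma=0$, or let $\phi$ be constant on a ball containing $\overline\Omega-\overline\Omega$.
\begin{enumerate}
\item Suppose that $P$ is not strictly increasing. Then for every $\kappa$ there are weak solutions satisfying \eqref{data} such that no subsequence of $\hat\rho_\eps$ converges in $L^1$. If $P$ is not monotone, one can arrange that the weak limit of $\hat\rho_\eps$ does not solve \eqref{CH}.
\item Let $N=2$, let $P\in C^1([0,b))$ be singular with $\inf P'>0$, and let $\kappa=c_0\eps$ with $c_0>0$. Let $\rho_0\in C(\overline\Omega)$ be nonconstant with values in $(0,b)$. Let the fluid start at rest, that is, $\rho_{0,\eps}=\rho_0|_{\Omega_\eps}$ and $E_{0,\eps}=\int_{\Omega_\eps}H(\rho_0)$. Then the conclusion of Theorem \ref{main} fails for every sequence of weak solutions.
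\end{enumerate}
\end{theorem}

\begin{remark}
For given $p$, $\gamma$ and an admissible scaling, the conclusion of Theorem \ref{main} therefore holds for all kernels and data if and only if $P$ is strictly increasing. Part 2 of Theorem \ref{sharp} agrees with the nonlinear filtration law for incompressible flow in \cite{MPM}. We do not know whether $\kappa=o(\eps)$ is sufficient for $b=\infty$ and $\beta\leq N$, and we do not claim that (b) and (c) are optimal.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec_proof}
In this section the assumptions of Theorem \ref{main} are in force.

\subsection{A Priori Estimates}
\begin{lemma}\label{lem_apriori}
We have
\[
\norm{\rho_\eps}_{L^\infty_T(L^\beta)}+\kappa\norm{\rho_\eps|w_\eps|^2}_{L^\infty_T(L^1)}+\norm{w_\eps}_{L^2_T(L^2)}+\eps\norm{Dw_\eps}_{L^2_T(L^2)}+\norm{f_\eps}_{L^\infty_T(L^\infty)}\leq C .
\]
\end{lemma}
\begin{proof}
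Mass is conserved, so $\sigma_\eps:=\tilde\rho_\eps-\rho_s\one_{\Omega_\eps}$ is bounded in $L^\infty_T(L^1)$. Hence $f_\eps=\gamma\nabla\phi\ast\sigma_\eps$ is bounded. Since $\phi$ is even, the continuity equation shows that the last term in \eqref{energy} equals $\frac\gamma2\big[\int\sigma_\eps\,\phi\ast\sigma_\eps\big]_0^\tau$, which is bounded. The claim follows from $H(r)\geq cr^\beta-C$ and \eqref{sobolev}.
\end{proof}

\begin{lemma}\label{lem_test}
Let $\varphi\in L^\infty_T(W^{1,q}_0(\Omega_\eps))^N$ for all $q<\infty$, with $\dv\varphi$ bounded and $\partial_t\varphi\in L^2_T(L^{2\beta'})$. Then $J:=\kappa\int\rho_\eps w_\eps\cdot\varphi\,dx$ belongs to $W^{1,1}(0,T)$, and
\begin{equation}\label{tested}
\dot J=\int_{\Omega_\eps}P(\rho_\eps)\dv\varphi-\eps^2\St(Dw_\eps):D\varphi+\rho_\eps f_\eps\cdot\varphi+\kappa\rho_\eps w_\eps\cdot\big(\partial_t\varphi+(D\varphi)w_\eps\big)\,dx .
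\end{equation}
\end{lemma}
\begin{proof}
Since $\beta>N/2$, we have $\rho_\eps w_\eps\in L^2_T(L^{(2\beta')'})$ and $\rho_\eps|w_\eps|^2\in L^1_T(L^{q'})$ for large $q$. Multiply $\varphi$ by a test function of $t$, mollify in time, and apply the operators of Lemma \ref{lem_approx}. This gives test functions for the momentum equation. Their divergences are uniformly bounded and converge in measure. Thus we can remove first the spatial and then the temporal approximation in every term.
\end{proof}

Next we show that no mass is carried by regions of very high density.

\begin{lemma}\label{lem_tail}
We have $\displaystyle\lim_{M\to\infty}\limsup_{\eps\to0}\iint_{\{\rho_\eps>M\}}\big(\rho_\eps^{\beta_*}+\rho_\eps|w_\eps|\big)\,dx\,dt=0$.
\end{lemma}
\begin{proof}
For $\beta>2$ or $b<\infty$ this follows from Lemma \ref{lem_apriori}. So let $b=\infty$ and assume (c). We may take $\lambda\leq4$. Put $\Lambda(t):=1+\eps^2\norm{Dw_\eps(t)}_{L^2}^2$, which is bounded in $L^1(0,T)$. Let
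\[
1\leq M\leq M_\eps:=\eps^{-N/\beta},\qquad\ell:=M^{-\beta/N}\in[\eps,1].
\]
Fix a smooth $g$ with $0\leq g\leq1$, $g=0$ on $[0,\frac12]$ and $g=1$ on $[1,\infty)$, and let $g_M:=g(\rho_\eps/M)$. At each time $|\{\rho_\eps>M/2\}|\leq C\ell^N$. We use $\varphi=\Bog_\eps g_M$ in \eqref{tested}, with $\Bog_\eps$ from Lemma \ref{lem_Beps}. That lemma gives
\[
\norm\varphi_{L^q}+\eps\norm{D\varphi}_{L^q}\leq C\ell^{1+N/q}\qquad(2<q<\infty).
\]
Together with \eqref{renorm}, \eqref{sobolev} and H\"older's inequality on $\{\rho_\eps>M/2\}$, it also gives
\[
\norm{\partial_t\varphi}_{L^{2\beta'}}\leq C\norm{w_\eps}_{L^{2\beta'}}+C\ell^{1-N/(2\beta)}\norm{\dv w_\eps}_{L^2}\leq C\eps^{-1-N/(2\beta)}\ell\,\Lambda^{1/2}.
\]
The viscous term in \eqref{tested} is at most $C\ell^{1+N/q_1}\Lambda^{1/2}$ for any $q_1>2$. The same holds for the force term, which is present only if $\beta=2$. For large $q_2$, H\"older's inequality with $\norm{\rho_\eps}_{L^\beta}\leq C$ and \eqref{sobolev} bounds both inertial terms by $C\eps^{e}\ell\Lambda$, where
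\[
e:=\lambda-1-N/\beta-N/q_2>0 .
\]
The kinetic energy bound gives $|J|\leq C\kappa^{1/2}\norm\varphi_{L^{2\beta'}}\leq C\eps^e\ell$, since $e\leq\lambda-2\leq\lambda/2$. We integrate \eqref{tested} in time and use $\eps\leq\ell$ to get
\begin{equation}\label{level}
\iint P(\rho_\eps)g_M\leq C\big(\ell^{1+N/q_1}+\ell^{1+e}\big)+C\ell^N\iint P(\rho_\eps).
\end{equation}
A fixed large $M$ shows that $\iint P(\rho_\eps)\leq C$ for small $\eps$.

Now $M^{\beta-2}=\ell^a$ with $a=2N/\beta-N<2$. For $q_1$ close to $2$ and $q_2$ large, all three exponents of $\ell$ in \eqref{level} exceed $a$; here we use $\lambda>3N/\beta-N$. Hence there is $\varsigma>0$ with
\begin{equation}\label{level2}
\iint_{\{\rho_\eps>M\}}\rho_\eps^\beta\leq CM^{\beta-2-\varsigma}\qquad\text{for }\max\{1,2r_1\}\leq M\leq M_\eps .
\end{equation}
This proves the claim for $\rho_\eps^{\beta_*}$. Summing over dyadic levels, we also get $\iint_{\{M<\rho_\eps\leq M_\eps\}}\rho_\eps^2\leq CM^{-\varsigma}$, which controls $\rho_\eps|w_\eps|$ on this set. On the remaining set we use $2/\beta\geq1$, \eqref{sobolev} and \eqref{level2}:
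\[
\iint_{\{\rho_\eps>M_\eps\}}\rho_\eps|w_\eps|\leq C\Big(\iint_{\{\rho_\eps>M_\eps\}}\rho_\eps^\beta\Big)^{1/2}\norm{w_\eps}_{L^2_T(L^{\beta'})}\leq CM_\eps^{(\beta-2-\varsigma)/2}M_\eps^{1-\beta/2}\to0 .\qedhere
\]
\end{proof}

\subsection{A Renormalized Momentum Balance}\label{sec_key}
Let $I_\eps:=\{k\in\ZZ^N\mid\dist(\eps k,\RR^N\setminus\Omega)>\sqrt\eps\}$. Put $\rho_k(t,y):=\tilde\rho_\eps(t,\eps(k+y))$, and define $w_k$ and $f_k$ in the same way. For $k\in I_\eps$ and small $\eps$, equations \eqref{renorm} and \eqref{tested} become, on any fixed bounded part of $\Ys^\#$,
\begin{align}
\partial_tg(\rho_k)&=-\frac1\eps\dv(g(\rho_k)w_k)-\frac1\eps\big(\rho_kg'(\rho_k)-g(\rho_k)\big)\dv w_k,\label{cell_mass}\\
\frac d{dt}\Big(\kappa\int\rho_kw_k\cdot\varphi\Big)&=\int\frac1\eps P(\rho_k)\dv\varphi-\St(Dw_k):D\varphi+\rho_kf_k\cdot\varphi\notag\\
&\qquad+\kappa\int\rho_kw_k\cdot\Big(\partial_t\varphi+\frac1\eps(D\varphi)w_k\Big).\label{cell_mom}
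\end{align}
Here integrals and derivatives refer to $y$. For a family $a=(a_k(t))$ we write
\[
\av a:=\eps^N\sum_{k\in I_\eps}\int_0^T|a_k(t)|\,dt .
\]
We say that $a\to0$ \emph{in measure} if $\av{\one_{\{|a|>\eta\}}}\to0$ for every $\eta>0$.

The next result is the core of the paper. It says that, up to small errors, we may multiply the momentum equation by $\chi(\rho_\eps)$ and drop the convective term.

\begin{proposition}\label{prop_key}
Let $\chi\in C^1_c([0,b))$ with $0\leq\chi\leq1$, let $G(r):=\int_0^r\chi\,dP$, and let $\varphi\in C_c^\infty(\Ys^\#)^N$. Then there are $\Phi_k\in W^{1,1}(0,T)$ and $\mathcal E_k\in L^1(0,T)$ with $\av\Phi=o(\eps)$ and $\av{\mathcal E}=o(1)$ such that
\begin{equation}\label{key}
\dot\Phi_k=\frac1\eps\int G(\rho_k)\dv\varphi\,dy-\int\chi(\rho_k)\big(\St(Dw_k):D\varphi-\rho_kf_k\cdot\varphi\big)\,dy+\mathcal E_k .
\end{equation}
\end{proposition}

The statement is linear in $\varphi$. By a partition of unity we may assume that $\varphi\in C_c^\infty(B_0)^N$, where $B_0$ is a ball of radius $\varrho$ and the concentric ball $B$ of radius $2\varrho$ has its closure in $\Ys^\#$. For the rest of this subsection we omit the index $k$.

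Let $B_j$ be the concentric ball of radius $(2-2^{-j})\varrho$. Choose $\zeta_j\in C_c^\infty(B_{j+1})$ with $\one_{B_j}\leq\zeta_j\leq1$ and $|\nabla\zeta_j|\leq C2^j$. Let $d(y):=\dist(y,\RR^N\setminus B)/\varrho$. Put $s:=\beta/2>1/2$, and fix $m\geq2$ so large that
\begin{equation}\label{mn}
n:=2m-2>1+m/s .
\end{equation}
We use the bounded increasing function $h(r):=-(1+r)^{1-\beta}$ and set
\[
g_j:=\zeta_j\Big(h(\rho)-\frac{\int\zeta_jh(\rho)}{\int\zeta_j}\Big).
\]
The dissipation, the size of the density and the oscillation of the density are measured by
\[
\Lambda:=1+\norm w_{H^1(B)}^2,\qquad R:=\Big(\frac{\int d^m(1+\rho)^s}{\int d^m}\Big)^{1/s}\geq1,\qquad\Pi:=\sum_{j\geq0}2^{-jn}\int P(\rho)g_j .
\]
Lemma \ref{lem_apriori} gives $\av\Lambda+\av{R^\beta}+\big\langle\norm\rho_{L^\beta(B)}^\beta\big\rangle\leq C$. Write $P_y=P(\rho(y))$ and $h_y=h(\rho(y))$. Then
\begin{equation}\label{double}
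\int P(\rho)g_j=\frac1{2\int\zeta_j}\iint\zeta_j(y)\zeta_j(z)\,|P_y-P_z|\,|h_y-h_z|\,dz\,dy .
\end{equation}
Since $\sum_j2^{-jn}\zeta_j\geq cd^n$, it follows that
\begin{equation}\label{Pi_lower}
\Pi\geq c\int_B\int_{B_0}d(y)^n\,|P_y-P_z|\,|h_y-h_z|\,dz\,dy .
\end{equation}

\begin{lemma}\label{lem_R}
There are $q_0\in(N/2,\beta)$ and positive numbers $\delta=\delta_\eps\to0$ such that the following holds with $L:=\sqrt{\eps\delta}$.
\begin{enumerate}
\item $\kappa\norm\rho_{L^{q_0}(B_j)}\leq C2^{jm/s}\eps\delta R$ for all $j\geq0$.
\item $R\in W^{1,1}(0,T)$. If a number $Z$ satisfies $|Z|\leq L$ and $|Z|\leq C\eps\delta\Lambda^{1/2}$, then
\[
|Z|\frac{|\dot R|}R\leq\frac\Pi{2\eps R}+C\delta\Lambda .
\]
\item For each $M<b$ there is $R_0\geq1$ such that $|B_0\cap\{\rho\leq M\}|\leq C\Pi/R$ whenever $R>R_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Since $d\geq2^{-j}$ on $B_j$, we have $\norm\rho_{L^s(B_j)}\leq C2^{jm/s}R$. In case (a) take $q_0=s$ and $\delta=\kappa/\eps+\eps$. In cases (b) and (c) we have $s\leq N/2$ and $\lambda>2N/\beta-1$. Choose $q_0$ so close to $N/2$ that $\delta:=\eps^{\lambda-1-2N/\beta+N/q_0}\to0$. With $\vartheta=2-\beta/q_0\in(0,1)$, H\"older's inequality gives $\norm\rho_{L^{q_0}}\leq\norm\rho_{L^s}^{1-\vartheta}\norm\rho_{L^\beta}^\vartheta$, also if $s<1$. The claim follows from $\norm\rho_{L^\beta(B)}\leq C\eps^{-N/\beta}$ and $R\geq1$.

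2. We first show
\begin{equation}\label{reverse}
R^{-\beta}\int d^n(1+\rho)^\beta\leq C(1+\Pi/R).
\end{equation}
This is clear for $b<\infty$. Otherwise, by Chebyshev's inequality, there is $C_1\geq r_1$ such that $1+\rho(z)\leq C_1R$ on at least half of $B_0$. For such $z$, and for $\rho(y)\geq2C_1R$, we have
\[
P_y-P_z\geq P(\rho(y))-P(\rho(y)/2)\geq c\rho(y)^\beta,\qquad h_y-h_z\geq cR^{1-\beta}.
\]
Thus \eqref{Pi_lower} gives $\int_{\{\rho\geq2C_1R\}}d^n\rho^\beta\leq CR^{\beta-1}\Pi$, and \eqref{reverse} follows.

Now test \eqref{cell_mass} for $g(r)=(1+r)^s$ with $d^m$. This shows $R\in W^{1,1}(0,T)$ and, by \eqref{reverse},
\[
\frac{|\dot R|}R\leq\frac C{\eps R^s}\int d^{m-1}(1+\rho)^s\big(|w|+|Dw|\big)\leq\frac C\eps\Lambda^{1/2}\Big(1+\Big(\frac\Pi R\Big)^{1/2}\Big).
\]
Hence $|Z||\dot R|/R\leq C\delta\Lambda+C(\delta\Lambda)^{1/2}(\Pi/(\eps R))^{1/2}$, and Young's inequality gives the claim.

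3. For $b<\infty$ take $R_0=1+b$, so that $R>R_0$ never occurs. Otherwise let $M'=\max\{2M+1,2r_1\}$. As above, \eqref{Pi_lower} gives
\[
\Pi\geq c\,|B_0\cap\{\rho\leq M\}|\int_{\{\rho>M'\}}d^n\rho^\beta .
\]
By the Cauchy--Schwarz inequality, $R^\beta\leq C+C\int_{\{\rho>M'\}}d^n\rho^\beta$. So the last integral is at least $cR^\beta\geq cR$ if $R$ is large.
\end{proof}

Let $[z]_L:=\max\{-L,\min\{z,L\}\}$. We now bound the oscillation $\Pi$ on the set where a suitable local velocity is not truncated.

\begin{lemma}\label{lem_V}
There is $V\in W^{1,1}(0,T)$ with $|V|\leq C\eps\delta\Lambda^{1/2}$ and
\begin{equation}\label{good}
\av{\one_{\{|V|<L\}}\Big(\frac\Pi{\eps R}+|\dot V|\Big)}\to0 .
\end{equation}
Moreover,
\begin{equation}\label{noosc}
\av{\iint_{B_0\times B_0}|h_y-h_z|\,dz\,dy}\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Psi_j:=\Bog_{B_{j+1}}g_j$, extended by zero, with the operator of Lemma \ref{lem_Bog}. By scaling, its bounds are uniform in $j$. Thus $\norm{\Psi_j}_{W^{1,q}}\leq C$ for each $q<\infty$. By \eqref{cell_mass},
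\[
\partial_tg_j=-\eps^{-1}\dv(\zeta_jh(\rho)w)+\eps^{-1}g_j^*\qquad\text{with }\norm{g_j^*}_{L^2}\leq C2^j\Lambda^{1/2}.
\]
Since $q_0>N/2$, the space $H^1(B)$ embeds into $L^q(B)$ for some $q>2q_0'$. Hence $\norm{\partial_t\Psi_j}_{L^{2q_0'}}\leq C2^j\eps^{-1}\Lambda^{1/2}$. Put
\[
\Psi:=\sum_j2^{-jn}\Psi_j,\qquad J:=\kappa\int\rho w\cdot\Psi,\qquad V:=J/R .
\]
By Lemma \ref{lem_test} we may use $\Psi$ in \eqref{cell_mom}. The pressure term is $\Pi/\eps$. By H\"older's inequality, Lemma \ref{lem_R}(1) and \eqref{mn}, the last term of \eqref{cell_mom} is at most
\[
C\sum_j2^{-jn}2^j\,\frac\kappa\eps\norm\rho_{L^{q_0}(B_{j+1})}\Lambda\leq C\delta R\Lambda .
\]
In the same way $|V|\leq C\eps\delta\Lambda^{1/2}$. Since $H^1(B)\subset L^{\beta'}(B)$, the viscous term and the force term are bounded by
\[
F:=C\big(\Lambda^{1/2}+\norm\rho_{L^\beta(B)}\big)\norm\Psi_{H^1}.
\]
We have $\dot V=\dot J/R-V\dot R/R$. So Lemma \ref{lem_R}(2) yields
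\[
\Big|\dot V-\frac\Pi{\eps R}\Big|\leq\frac\Pi{2\eps R}+C\delta\Lambda+F\qquad\text{on }\{|V|<L\}.
\]
The function $\one_{\{|V|<L\}}\dot V$ is the derivative of $[V]_L$, so its integral over $(0,T)$ is at most $2L$. We integrate and sum over $k$. This bounds first the term with $\Pi$ and then the term with $|\dot V|$, and we obtain
\begin{equation}\label{good2}
\av{\one_{\{|V|<L\}}\Big(\frac\Pi{\eps R}+|\dot V|\Big)}\leq C\big(L+\delta+\av F\big).
\end{equation}

The right hand side is bounded. Also $\av{\one_{\{|V|\geq L\}}}\leq\av{V^2}/L^2\leq C\eps\delta$ and $\av{R^\beta}\leq C$. Therefore $\Pi\to0$ in measure. Since $P$ is strictly increasing, $h\circ P^{-1}$ is continuous, bounded and monotone, and hence uniformly continuous. So for each $\eta>0$,
\[
|h_y-h_z|\leq\eta+C_\eta|P_y-P_z|\,|h_y-h_z| .
\]
By \eqref{double}, $\iint_{B_j\times B_j}|h_y-h_z|\to0$ in measure for every $j$. As $h$ is bounded, this proves \eqref{noosc}. It also shows that the bounded quantity $\norm\Psi_{H^1}\leq C\sum_j2^{-jn}\norm{g_j}_{L^2}$ tends to zero in measure. The other factor in $F$ has a bounded moment of order $\beta_*>1$. Thus $\av F\to0$, and \eqref{good} follows from \eqref{good2}.
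\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
Let $\supp\chi\subset[0,M]$ with $M<b$, and take $R_0$ from Lemma \ref{lem_R}(3). Fix $0\leq\zeta\in C_c^\infty(B_0)$ with $\int\zeta=1$. Define
\begin{gather*}
\bar\chi:=\int\zeta\chi(\rho),\qquad U:=\min\Big\{1,\frac{R_0}R\Big\}\,\kappa\int\rho w\cdot\varphi,\qquad\sigma:=\Big(1-\frac{V^2}{L^2}\Big)_+,\\
\Phi:=\bar\chi\,\sigma\,[U]_L,\qquad\Theta:=\sigma\,\one_{\{|U|<L\}}\min\Big\{1,\frac{R_0}R\Big\}\in[0,1].
\end{gather*}
By Lemma \ref{lem_R}(1) we have $|U|\leq C\eps\delta\Lambda^{1/2}$, so $\av\Phi\leq C\eps\delta$. The derivative is
\[
\dot\Phi=\dot{\bar\chi}\,\sigma[U]_L+\bar\chi\,\dot\sigma[U]_L+\bar\chi\,\sigma\one_{\{|U|<L\}}\dot U .
\]
By \eqref{cell_mass} we have $|\dot{\bar\chi}|\leq C\eps^{-1}\Lambda^{1/2}$, so the first term is at most $C\delta\Lambda$. The second term is at most $2\one_{\{|V|<L\}}|\dot V|$. In the third term, the derivative of $\min\{1,R_0/R\}$ contributes at most $\one_{\{|V|<L\}}\Pi/(2\eps R)+C\delta\Lambda$, by Lemma \ref{lem_R}(2). For the remaining part we use \eqref{cell_mom}, whose convective term contributes at most $C\delta\Lambda$ by Lemma \ref{lem_R}(1). With \eqref{good} we arrive at
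\begin{equation}\label{almost}
\dot\Phi=\frac{\Theta\bar\chi}\eps\int P(\rho)\dv\varphi-\Theta\bar\chi\int\big(\St(Dw):D\varphi-\rho f\cdot\varphi\big)+\mathcal E',\qquad\av{\mathcal E'}\to0 .
\end{equation}

It remains to compare \eqref{almost} with \eqref{key}. Let $S:=|B_0\cap\{\rho\leq M\}|$. Since $G$ is constant on $[M,b)$ and $\int\dv\varphi=0$, we have $\bar\chi+|\int G(\rho)\dv\varphi|\leq CS$. Furthermore
\[
1-\Theta\leq\frac{V^2+U^2}{L^2}+\one_{\{|V|<L,\;R>R_0\}} .
\]
So Lemma \ref{lem_R}(3) and \eqref{good} give
\begin{equation}\label{exceptional}
\av{(1-\Theta)S}\leq C\eps\delta\av\Lambda+C\av{\one_{\{|V|<L\}}\Pi/R}=o(\eps).
\end{equation}
By Lemma \ref{lem_chain} and \eqref{Pi_lower}, $|\int(G(\rho)-\bar\chi P(\rho))\dv\varphi|\leq C\Pi$. Therefore
\[
\frac1\eps\av{\int\big(G(\rho)-\Theta\bar\chi P(\rho)\big)\dv\varphi}\leq\frac C\eps\av{\Theta\Pi}+\frac C\eps\av{(1-\Theta)S}\to0
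\]
by \eqref{good} and \eqref{exceptional}. Finally, $\chi$ is a Lipschitz function of $h$, so \eqref{noosc} and \eqref{exceptional} give $\big\langle\int_{B_0}|\Theta\bar\chi-\chi(\rho)|\big\rangle\to0$. The integrand is bounded by one. By H\"older's inequality we may thus replace $\Theta\bar\chi$ by $\chi(\rho)$ in the second integral of \eqref{almost}.
\end{proof}

\subsection{Strong Convergence}
From now on we pass to subsequences without comment, so that $\tilde w_\eps\weakto u$ in $L^2_T(L^2)$. We fix an increasing sequence of functions $\chi_l$ as in Proposition \ref{prop_key}, with $\chi_l=1$ on $[0,b_l]$ and $b_l\uparrow b$. The corresponding functions $G_l$ are extended to $[0,\infty)$ by their final constant values.

\begin{lemma}\label{lem_strong}
There is $\rho\in L^\infty_T(L^\beta(\Omega))$ with $0\leq\rho\leq b$ and $\hat\rho_\eps\to\rho$ in $L^{\beta_*}_T(L^{\beta_*}(\Omega))$. Moreover, $f_\eps\to f:=\gamma\theta\nabla(\phi\ast_\Omega\rho)$ in $L^q_T(L^q(\Omega))$ for all $q<\infty$.
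\end{lemma}
\begin{proof}
\emph{Step 1: compactness in space.} Let $G=G_l$, and fix $0\leq\zeta\in C_c^\infty(\Ys_f)$ with $\int\zeta=1$. Put $\Gamma_k:=\int\zeta G(\rho_k)\,dy$. Let $\Gamma^\eps(t,x):=\Gamma_k(t)$ for $x\in\eps(\Ys+k)$, $k\in I_\eps$, and $\Gamma^\eps:=0$ elsewhere.

Every compact subset of the connected set $\Ys_f$ is covered by a finite chain of overlapping balls for which \eqref{noosc} holds. Since $h$ is bounded, \eqref{noosc} thus holds with $\Ys_f$ in place of $B_0$. As $G$ is a uniformly continuous function of $h$, we get
\begin{equation}\label{cellwise}
\norm{G(\rho_\eps)-\Gamma^\eps}_{L^1((0,T)\times\Omega_\eps)}\to0 .
\end{equation}

Since $\Ys^\#$ is connected, there is $\varphi\in C_c^\infty(\Ys^\#)^N$ with $\dv\varphi=\zeta(\cdot-e_i)-\zeta$. For this choice, \eqref{key} reads
\[
\eps^{-1}(\Gamma_{k+e_i}-\Gamma_k)=\dot\Phi_k+a_k,\qquad\av a\leq C .
\]
Choose $0<\tau=o(\eps)$ with $\av\Phi\leq\tau$ for all $i$, and let $\Gamma^\eps_\tau(t):=\tau^{-1}\int_t^{t+\tau}\Gamma^\eps$. For compact $K\subset(0,T)\times\Omega$ and small $\eps$ we obtain
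\[
\norm{\Gamma^\eps_\tau(\cdot,\cdot+\eps e_i)-\Gamma^\eps_\tau}_{L^1(K)}\leq C\eps .
\]
Also $\Gamma^\eps_\tau-\Gamma^\eps\to0$ in $L^1(K)$. Indeed, if $G$ is replaced by a $C^1$ function that is constant for large arguments, then \eqref{cell_mass} bounds this norm by $C\tau/\eps$, and $G$ is a uniform limit of such functions. Hence, for small $z\in\RR^N$,
\begin{equation}\label{translate}
\limsup_{\eps\to0}\norm{\Gamma^\eps(\cdot,\cdot+z)-\Gamma^\eps}_{L^1(K)}\leq C|z| .
\end{equation}

\emph{Step 2: compactness in time.} By the $L^\beta$ bound there is a Young measure $\nu_{t,x}$ on $[0,\infty)$ such that $\one_{\Omega_\eps}g(\rho_\eps)\weakto\theta\int g\,d\nu$ in $L^\beta$ for all continuous $g$ of at most linear growth. Set $\rho:=\int r\,d\nu(r)$. Then $\rho\in L^\infty_T(L^\beta)$ and $0\leq\rho\leq b$. Since $\Gamma^\eps$ is constant on cells, \eqref{cellwise} gives $\Gamma^\eps\weakto\int G\,d\nu$ weakly-$\ast$ in $L^\infty$.

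We argue as in \cite[Lemma 5.1]{lions}. Let $\psi\in C_c^\infty((0,T)\times\Omega)$, and let $\omega_\eta$ be an even spatial mollifier. By \eqref{translate} and H\"older's inequality,
\[
\limsup_{\eps\to0}\Big|\iint\psi\tilde\rho_\eps\Gamma^\eps-\iint\big(\omega_\eta\ast(\psi\tilde\rho_\eps)\big)\Gamma^\eps\Big|\leq C\eta^{1/\beta'} .
\]
The flux $\rho_\eps w_\eps$ is bounded in $L^1$ by Lemma \ref{lem_tail}. So for fixed $\eta$ the functions $\omega_\eta\ast(\psi\tilde\rho_\eps)$ are bounded in $W^{1,1}((0,T)\times\RR^N)$ and converge strongly in $L^1$. We let $\eps\to0$ and then $\eta\to0$. With \eqref{cellwise} we find $\int rG(r)\,d\nu=\rho\int G\,d\nu$, that is,
\[
\iint(r-r')\big(G_l(r)-G_l(r')\big)\,d\nu_{t,x}(r)\,d\nu_{t,x}(r')=0\qquad\text{a.e., for all }l .
\]
The integrand is nonnegative. For distinct $r,r'\leq b$ it is positive if $l$ is large. Hence $\nu_{t,x}$ is the Dirac measure at $\rho(t,x)$.

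For continuous $\rho^*$ it follows that $\iint_{\Omega_\eps}|\rho_\eps-\rho^*|\to\theta\iint_\Omega|\rho-\rho^*|$. Taking $\rho^*$ close to $\rho$, we see that $\one_{\Omega_\eps}(\rho_\eps-\rho)\to0$ in $L^1$. By Lemma \ref{lem_tail} the same holds in $L^{\beta_*}$. The mean value extension is uniformly bounded in $L^{\beta_*}$, and the extension of $\rho|_{\Omega_\eps}$ converges to $\rho$ by density of continuous functions. This proves $\hat\rho_\eps\to\rho$. Finally,
\[
f_\eps-f=\gamma\nabla\phi\ast\big(\one_{\Omega_\eps}(\rho_\eps-\rho)\big)+\gamma\nabla\phi\ast\big((\one_{\Omega_\eps}-\theta\one_\Omega)(\rho-\rho_s)\big)
\]
is bounded and tends to zero in measure.
\end{proof}

\subsection{The Limit System}
\emph{The truncated pressure.} Let $v$ be smooth, periodic and divergence free, with $v=0$ near the grains. Write $v^\eps(x)=v(x/\eps)$ and $\bar v=\int_\Ys v$. Choose $\eta\in C_c^\infty(\RR^N)$ with $\sum_k\eta(y-k)=1$ and $\sum_kk\,\eta(y-k)=y$, for example the multilinear hat function convolved with an even mollifier. For $\psi\in C_c^\infty((0,T)\times\Omega)$ put
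\[
\psi^\eps(t,x):=\sum_k\psi(t,\eps k)\,\eta(x/\eps-k).
\]
This interpolation reproduces affine functions, so $\psi^\eps\to\psi$ and $\nabla\psi^\eps\to\nabla\psi$ uniformly. Take $\varphi=\eta v$ in \eqref{key}, multiply by $\eps^N\psi(t,\eps k)$, sum over $k$ and integrate in time. This gives
\[
\int_0^T\!\!\int_{\Omega_\eps}G(\rho_\eps)v^\eps\cdot\nabla\psi^\eps-\chi(\rho_\eps)\Big(\eps^2\St(Dw_\eps):D(v^\eps\psi^\eps)-\rho_\eps f_\eps\cdot v^\eps\psi^\eps\Big)\,dx\,dt\to0 .
\]
Let $Z(v)$ be the weak $L^2$ limit of $\mu\eps^2D\tilde w_\eps:Dv^\eps$. By Lemmas \ref{lem_apriori} and \ref{lem_strong} and $\dv v=0$,
\begin{equation}\label{limit_v}
\iint G(\rho)\,\bar v\cdot\nabla\psi=\iint\chi(\rho)\big(Z(v)-\rho f\cdot\bar v\big)\psi .
\end{equation}
Define $Z_i:=Z(v_i)\in L^2_T(L^2)$ in the same way. Then $\norm{Z(v)-Z_i}_{L^1}\leq C\norm{v-v_i}_{H^1(\Ys)}$. By Lemma \ref{lem_approx}, \eqref{limit_v} extends to $v=v_i$. With $Z=(Z_1,\dots,Z_N)$ this means
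\begin{equation}\label{limit_G}
\nabla G_l(\rho)=\chi_l(\rho)\big(\rho f-\bar A^{-1}Z\big)\qquad\text{for all }l .
\end{equation}

\emph{The pressure.} We have $\int_\Omega\rho(t)=\int_\Omega\rho_0$. By \eqref{data} there is $M<b$ with $|\{\rho(t)\leq M\}|\geq c$ for almost all $t$, and $0\leq G_l(\rho)\leq P(M)$ on this set. By \eqref{limit_G} and Poincar\'e's inequality, $G_l(\rho)$ is bounded in $L^2_T(W^{1,\beta_*})\subset L^2_T(L^2)$. Now $G_l\uparrow P$ on $[0,b)$, and $G_l(b)\uparrow\infty$ if $b<\infty$. So monotone convergence gives $\rho<b$ almost everywhere and $P(\rho)\in L^2_T(L^2)$. In particular $\rho\in L^2_T(L^2)$. Letting $l\to\infty$ in \eqref{limit_G}, we obtain
\begin{equation}\label{limit_P}
P(\rho)\in L^2_T(H^1(\Omega)),\qquad Z=\mu\,\mathcal U[\rho].
\end{equation}

\emph{The velocity.} Let $a_\eps$ be uniformly bounded vector fields with $a_\eps\cdot\tilde w_\eps\weakto Y$ in $L^2$. Then
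\begin{equation}\label{flux}
\tilde\rho_\eps\,a_\eps\cdot\tilde w_\eps\weakto\rho Y\qquad\text{in }L^1((0,T)\times\Omega).
\end{equation}
Indeed, Lemma \ref{lem_strong} gives this with the densities truncated at height $M$. The remainders are small by Lemma \ref{lem_tail} and $\rho Y\in L^1$.

As in \cite{m,RvW} we now use the cell problem. Let $Y_i$ be the weak $L^2$ limit of $(\nabla\pi_i)(x/\eps)\cdot\tilde w_\eps$. Testing the rescaled problem \eqref{cell} with $\psi w_\eps$ gives $Z_i/\mu+Y_i=u\cdot e_i$ in the limit. Testing the continuity equation with $\eps\pi_i(x/\eps)\psi$ and using \eqref{flux} gives $\rho Y_i=0$. By \eqref{limit_P} we conclude that $u=\mathcal U[\rho]$ on $\{\rho>0\}$.

Finally, \eqref{flux} shows that $\tilde\rho_\eps\tilde w_\eps\weakto\rho u=\rho\,\mathcal U[\rho]$. Since $\tilde\rho_\eps\weakto\theta\rho$ and $\tilde\rho_{0,\eps}\weakto\theta\rho_0$, the continuity equation on $[0,T)\times\RR^N$ converges to the identity in Definition \ref{def_CH}.

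\subsection{Uniqueness}
We adapt the $H^{-1}$ argument known from \cite{GL,BS}. Let $P(r)-\alpha r^2$ be nondecreasing, and let $\rho_1,\rho_2$ be weak solutions to \eqref{CH} with the same initial value. Then $\alpha\rho_i^2\leq P(\rho_i)$, so $\rho_i\in L^4_T(L^4)$. For $Q(r):=\int_0^rz\,dP(z)$, the function $Q\circ P^{-1}$ is $C^1$ with derivative $P^{-1}$. Hence $Q_i:=Q(\rho_i)\in L^{4/3}_T(W^{1,4/3})$ and $\nabla Q_i=\rho_i\nabla P(\rho_i)$. The fields $f_i:=\gamma\theta\nabla(\phi\ast_\Omega\rho_i)$ are bounded.

The difference $\rho_1-\rho_2$ has mean zero. Let $\psi\in L^4_T(H^2)\subset L^4_T(W^{1,4})$ be the solution with mean zero of
\[
-\dv(\bar A\nabla\psi)=\rho_1-\rho_2\ \text{ in }\Omega,\qquad\bar A\nabla\psi\cdot n=0\ \text{ on }\partial\Omega .
\]
The fluxes belong to $L^{4/3}_T(L^{4/3})$. After mollifying in time, we may therefore test the difference of the equations with $\psi$. For $E:=\frac{\theta\mu}2\int\bar A\nabla\psi\cdot\nabla\psi$ we get $E(0)=0$ and
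\[
\dot E+\int(Q_1-Q_2)(\rho_1-\rho_2)=\int\big((\rho_1^2-\rho_2^2)f_1+\rho_2^2(f_1-f_2)\big)\cdot\bar A\nabla\psi .
\]
Here $(Q_1-Q_2)(\rho_1-\rho_2)\geq\frac{2\alpha}3(\rho_1^3-\rho_2^3)(\rho_1-\rho_2)\geq\frac\alpha2(\rho_1^2-\rho_2^2)^2$. Since $\phi$ is smooth, $\norm{f_1-f_2}_{L^\infty}\leq C\norm{\nabla\psi}_{L^2}$. Young's inequality gives $\dot E\leq C(1+\norm{\rho_2}_{L^4}^2)E$, so $E=0$ and $\rho_1=\rho_2$. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{sharp}}\label{sec_sharp}
The assumption on $\gamma$ and $\phi$ gives $f_\eps=0$ in $\Omega$ and $\mu\,\mathcal U[\rho]=-\bar A\nabla P(\rho)$.

\subsection{Necessity of Strict Monotonicity}
The function $P$ is continuous and tends to $\infty$ at $b$. If it is not strictly increasing, there are thus $r_-<r_+$ with $P(r_-)=P(r_+)$. Every time independent density with values in $\{r_-,r_+\}$, together with $w_\eps=0$, is a weak solution. Let $\rho:\overline\Omega\to(r_-,r_+)$ be continuous. By choosing the proportion of the two values in each cell, we achieve $\tilde\rho_\eps\weakto\theta\rho$ and $\hat\rho_\eps\weakto\rho$. Since $|\rho_\eps-\rho|\geq c$ on $\Omega_\eps$, no subsequence converges in $L^1$.

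If $P$ is not monotone, we can choose $r_\pm$ such that $P$ is not constant on $(r_-,r_+)$, and then $\rho$ such that $P(\rho)$ is not constant. A bounded time independent weak solution to \eqref{CH} satisfies $\int_\Omega\rho\,\bar A\nabla P(\rho)\cdot\nabla P(\rho)=0$. Hence this $\rho$ is not a weak solution.

\subsection{Failure at the Critical Scaling}
Suppose that the conclusion of Theorem \ref{main} holds along some sequence.

\emph{Step 1: the dissipation.} Since $\inf P'>0$, we have $\rho\in L^2_T(H^1)$ and $\partial_t\rho\in L^2_T((H^1)^*)$. So we may test \eqref{CH} with Lipschitz functions of $\rho$. The choices $(\rho-\max\rho_0)_+$ and $(\min\rho_0-\rho)_+$ show that $\min\rho_0\leq\rho\leq\max\rho_0$. In particular $u=\mathcal U[\rho]$ almost everywhere. The choice $H'(\rho)$ then gives
\[
\theta\int_\Omega H(\rho(\tau))+\mu\int_0^\tau\!\!\int_\Omega\bar A^{-1}u\cdot u=\theta\int_\Omega H(\rho_0).
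\]
After passing to a subsequence, fix $\tau>0$ such that $\hat\rho_\eps(\tau)\to\rho(\tau)$ in $L^1$ and \eqref{energy} holds for all $\eps$. Since $H(\rho_\eps)\geq H(\rho)+H'(\rho)(\rho_\eps-\rho)$, we deduce
\begin{equation}\label{dissipation}
\limsup_{\eps\to0}\ \eps^2\int_0^\tau\!\!\int_{\Omega_\eps}|Dw_\eps|^2\leq\int_0^\tau\!\!\int_\Omega\bar A^{-1}u\cdot u .
\end{equation}

\emph{Step 2: the flow in the pores.} Let $W_\eps(t,x,y):=w_k(t,y)$ for $x\in\eps(\Ys+k)$, $k\in I_\eps$, and $W_\eps:=0$ elsewhere. A subsequence converges weakly in $L^2((0,\tau)\times\Omega;H^1(\Ys))$. The limit $W$ is periodic in $y$ \cite{CDG}, vanishes on $\Ys_s$, and has the mean $u$. The continuity equation gives $\rho\dv_yW=0$, so $\dv_yW=0$. Put $W_0:=A(y)\bar A^{-1}u$. By \eqref{cell},
\[
\int_\Ys D_yW_0:D_yW\,dy=\bar A^{-1}u\cdot u=\int_\Ys|D_yW_0|^2\,dy .
\]
Expanding the square and using \eqref{dissipation}, we see that $D_y(W_\eps-W_0)\to0$ in $L^2$. Both fields vanish on $\Ys_s$, so $W_\eps\to W_0$ in $L^2$ as well.

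Now take a divergence free $\varphi\in C_c^\infty(\Ys_f)^2$ in \eqref{cell_mom}. The pressure drops out. The densities are bounded and converge strongly. In the limit we obtain, for almost all $(t,x)$,
\[
c_0\,\rho\int_\Ys W_0\cdot(D\varphi)W_0\,dy=\mu\int_\Ys D_yW_0:D\varphi\,dy=\mu\bar A^{-1}u\cdot\int_\Ys\varphi\,dy=0 .
\]
Thus the vorticity $\omega:=\operatorname{curl}_yW_0$ satisfies $W_0\cdot\nabla_y\omega=0$ in $\Ys_f$.

\emph{Step 3: the flow is trivial.} Fix such a point $(t,x)$. On $\partial\Ys_s$ we have $W_0=0$ and $\partial_nW_0=\pm\omega\,\mathbf t$, where $\mathbf t$ is the unit tangent. The normal derivative of $W_0\cdot\nabla\omega=0$ therefore gives $\omega\,\partial_{\mathbf t}\omega=0$. So $\omega$ is constant on each boundary curve.

By \eqref{cell} we have $\nabla^\perp\omega=\Delta W_0=\nabla(\pi-\bar A^{-1}u\cdot y)$ for a periodic function $\pi$. Hence $\omega$ is harmonic, and $\partial_n\omega$ is a tangential derivative, with integral zero over each boundary curve. Green's formula gives $\int_{\Ys_f}|\nabla\omega|^2=0$. Then $\Delta W_0=0$, and so $W_0=0$.

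We have shown that $u=0$ on $(0,\tau)\times\Omega$. By \eqref{CH}, $\rho$ is constant there in space and time. This contradicts the choice of $\rho_0$. \qed

\appendix
\section{Appendix}
We first recall the Bogovski\u{\i} operator, see \cite[Section III.3]{galdi} and \cite{GHH}. For $F\in L^q(X)^N$, the symbol $\dv F$ denotes the functional $\psi\mapsto-\int_XF\cdot\nabla\psi$ on $W^{1,q'}(X)$.

\begin{lemma}\label{lem_Bog}
Let $X$ be a bounded Lipschitz domain. There is a linear operator $\Bog_X$, bounded from $L^q(X)$ to $W^{1,q}_0(X)^N$ and from $W^{1,q'}(X)^*$ to $L^q(X)^N$ for all $1<q<\infty$, such that $\dv\Bog_Xg=g-|X|^{-1}\int_Xg$. In particular $\norm{\Bog_X\dv F}_{L^q}\leq C\norm F_{L^q}$. Functions with mean zero and support in a given compact subset of $X$ are mapped to fields with support in a fixed compact subset of $X$.
\end{lemma}

\begin{lemma}\label{lem_approx}
Let $X$ be a bounded Lipschitz domain and $1<q<\infty$. There are continuous linear operators $T_j:W^{1,q}_0(X)^N\to C_c^\infty(X)^N$ with $T_j\varphi\to\varphi$ in $W^{1,q}$ and $\norm{\dv T_j\varphi}_{L^\infty}\leq C\norm{\dv\varphi}_{L^\infty}$. Moreover, each $v_i$ is the limit in $H^1(\Ys)$ of smooth, periodic, divergence free fields that vanish near the grains.
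\end{lemma}
\begin{proof}
Let $\eta_j$ be standard cutoff functions at distance $1/j$ from $\partial X$. Fix $\zeta\in C_c^\infty(X)$ with $\int\zeta=1$, and put
\[
c_j:=\int\varphi\cdot\nabla\eta_j=-\int\eta_j\dv\varphi,\qquad\varphi_j:=\eta_j\varphi-\Bog_X(\varphi\cdot\nabla\eta_j-c_j\zeta).
\]
Then $\varphi_j$ has compact support and $\dv\varphi_j=\eta_j\dv\varphi+c_j\zeta$. By Hardy's inequality, $|\varphi||\nabla\eta_j|\to0$ in $L^q$, so $\varphi_j\to\varphi$ in $W^{1,q}$. Let $T_j\varphi$ be a sufficiently fine mollification of $\varphi_j$. For $v_i$ use the same formula with $X=\Ys_f$, cutting off only near $\partial\Ys_s$. In that case $c_j=0$ by periodicity.
\end{proof}

The next lemma is a variant of Tartar's restriction operator \cite{tartar}; compare \cite{m,HNO,GBNN}.

\begin{lemma}\label{lem_Beps}
There are linear operators $\Bog_\eps:L^q(\Omega_\eps)\to W^{1,q}_0(\Omega_\eps)^N$ with $\dv\Bog_\eps g=g-|\Omega_\eps|^{-1}\int g$ such that, for $2<q<\infty$ and $1/q_*=1/q+1/N$,
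\begin{gather*}
\norm{\Bog_\eps g}_{L^q}\leq C\norm g_{L^{q_*}},\qquad\eps\norm{D\Bog_\eps g}_{L^q}\leq C\big(\norm g_{L^{q_*}}+\eps\norm g_{L^q}\big),\\
\norm{\Bog_\eps\dv F}_{L^q}\leq C\norm F_{L^q}.
\end{gather*}
\end{lemma}
\begin{proof}
We subtract the mean and assume $\int g=0$. Let $z:=\Bog_\Omega\tilde g$, so that $\norm z_{L^q}\leq C\norm g_{L^{q_*}}$ and $\norm{Dz}_{L^q}\leq C\norm g_{L^q}$. Take $\vartheta\in C_c^\infty(\Ys)$ with $\vartheta=1$ near $\Ys_s$, and put $\vartheta_\eps(x):=\sum_{k\in K_\eps}\vartheta(x/\eps-k)$. The function $\dv(\vartheta_\eps z)$ vanishes in the grains and has mean zero on each cell. Let $\Bog^k$ be the rescaled copy of $\Bog_{\Ys_f}$ on $\eps(\Ys_f+k)$, and define
\[
\Bog_\eps g:=(1-\vartheta_\eps)z+\sum_{k\in K_\eps}\Bog^k\big(\vartheta_\eps g+z\cdot\nabla\vartheta_\eps\big).
\]
This field vanishes on $\partial\Omega_\eps$ and has divergence $g$. By scaling and Sobolev's inequality,
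\[
\norm{D\Bog^kg}_{L^q}\leq C\norm g_{L^q},\quad\norm{\Bog^kg}_{L^q}\leq C\min\{\eps\norm g_{L^q},\norm g_{L^{q_*}}\},\quad\norm{\Bog^k\dv F}_{L^q}\leq C\norm F_{L^q}.
\]
Summing over the cells and using $q_*<q$ gives the first two estimates. For $g=\dv F$ we use $\norm z_{L^q}\leq C\norm F_{L^q}$ and $\vartheta_\eps g+z\cdot\nabla\vartheta_\eps=\dv(\vartheta_\eps F)+(z-F)\cdot\nabla\vartheta_\eps$.
\end{proof}

The last lemma replaces the chain rule $\nabla G(\rho)=\chi(\rho)\nabla P(\rho)$. It needs no smoothness of $P$ or $\rho$.

\begin{lemma}\label{lem_chain}
In the notation of the proof of Proposition \ref{prop_key},
\[
\Big|\int_{B_0}\big(G(\rho)-\bar\chi P(\rho)\big)\dv\varphi\,dy\Big|\leq C\iint_{B_0\times B_0}|P_y-P_z|\,|h_y-h_z|\,dz\,dy .
\]
\end{lemma}
\begin{proof}
Let $\mathbb E$ denote the average over $y,z\in B_0$, and put $a(r):=\mathbb E\,\one_{\{\rho(y)>r\}}$. Since $\chi$ is a Lipschitz function of $h$, we have $|\chi(r)-\bar\chi|\leq C\,\mathbb E|h(r)-h_y|$. As $\dv\varphi$ is bounded with mean zero, the left hand side is at most
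\[
C\,\mathbb E\Big|\int_{\rho(z)}^{\rho(y)}(\chi-\bar\chi)\,dP\Big|\leq C\int_0^ba(r)\big(1-a(r)\big)\,\mathbb E|h(r)-h_y|\,dP(r).
\]
On the other hand, writing $h_y-h_z=(h_y-h(r))+(h(r)-h_z)$, we find
\begin{align*}
\mathbb E\big[|P_y-P_z|\,|h_y-h_z|\big]&=2\int_0^b\mathbb E\big[\one_{\{\rho(z)\leq r<\rho(y)\}}(h_y-h_z)\big]\,dP(r)\\
&=2\int_0^b\Big(\big(1-a(r)\big)\,\mathbb E(h_y-h(r))_++a(r)\,\mathbb E(h(r)-h_y)_+\Big)\,dP(r)\\
&\geq2\int_0^ba(r)\big(1-a(r)\big)\,\mathbb E|h(r)-h_y|\,dP(r).\qedhere
\end{align*}
\end{proof}

\end{document}
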